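# Strong time-periodic solutions of a multilayered fluid–structure system without structural damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandt, Mîndrilă and Roy constructed small strong time-periodic solutions for the three-dimensional Navier–Stokes equations coupled, across a moving interface, to a damped plate and a thick viscoelastic layer. We remove both dampings, with no additional geometric assumption. For an undamped layer we give a necessary and sufficient condition on the period for solvability with small smooth forces. The condition holds outside a set of periods of Hausdorff dimension zero. The estimates are uniform in both damping coefficients, and the damped solutions converge to the undamped one at a linear rate.

## 1. Introduction

### 1.1 The model

Let $\Omega,S\subset\mathbb R^3$ be disjoint bounded $C^2$ domains whose boundaries share a flat piece $\Gamma=\omega\times\{0\}$, where $\omega\subset\mathbb R^2$ is a bounded $C^4$ domain. On $\Gamma$ the outer normal of $\Omega$ is $e_3$, and that of $S$ is $-e_3$. Functions on $\omega\simeq\Gamma$ are extended by zero to $\partial\Omega$, $\partial S$ or $\mathbb R^2$. The fluid domain $\Omega(t)$ is obtained from $\Omega$ by replacing $\Gamma$ with the graph of the plate displacement $\eta(t)$.

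Fix Lamé constants with $\mu>0$ and $\mu+\lambda>0$. Let $\mathbb D$ be the symmetric gradient, and put
$$\sigma_f=2\mathbb Du-\pi I,\qquad \sigma_s(d)=2\mu\mathbb Dd+\lambda(\operatorname{div}d)I,$$
$$\mathcal Ld=\operatorname{div}\sigma_s(d),\qquad \mathcal Nd=\sigma_s(d)e_3\cdot e_3|_\Gamma .$$
Let $P$ subtract the mean over $\omega$. For $\gamma,\delta\ge0$ we seek $T$-periodic solutions of
$$
\begin{aligned}
&u_t+(u\cdot\nabla)u-\operatorname{div}\sigma_f=f_\eta,\quad \operatorname{div}u=0&&\text{in }\Omega(t),\\
&P\big[\eta_{tt}+\Delta^2\eta-\gamma\Delta\eta_t-\mathcal N(d+\delta d_t)+\sigma_f n_\eta\cdot e_3-g\big]=0&&\text{in }\omega,\\
&d_{tt}-\mathcal L(d+\delta d_t)=h&&\text{in }S.
\end{aligned}\tag{1}
$$
Here $n_\eta=(-\nabla\eta,1)$, and $\sigma_f$ in the plate equation is evaluated on the graph. We require $u=\eta_te_3$ on the graph, $u=0$ on the rest of $\partial\Omega(t)$, and $d=\eta e_3$ on $\partial S$. The plate is clamped and preserves volume:
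$$\eta(t)\in W:=\Big\{\zeta\in H^2_0(\omega):\int_\omega\zeta=0\Big\}.$$
Multilayered models of this kind go back to Muha and Čanić [3].

### 1.2 Previous results

Brandt, Mîndrilă and Roy [1] treat (1) with $\gamma=1$ and $\delta>0$. They obtain a unique small strong periodic solution for forces small in $L^{p_1}(L^{p_2})$, where $1/p_1+3/(2p_2)<3/2$. Mîndrilă and Roy [2] construct periodic weak solutions of a multilayered model, again with a viscoelastic layer. It is remarked in [1] that $\delta>0$ seems essential even for weak solutions.

Without a thick layer, strong periodic solutions are known for damped beams and plates [4, 5]. Weak periodic solutions are known for undamped plates, including nonlinear ones [6, 7]. The strong solutions for perfectly elastic shells in [8] concern the initial value problem.

For an undamped bulk component, the periodic theory has centred on the linear heat–wave system with a fixed interface. This system is solvable with a loss of time derivatives under geometric conditions [9]. Abstract versions assume a decay rate for the semigroup [10, 11], and [11] also treats small nonlinear perturbations. For linear systems, Muha, Schwarzacher and Webster [12] characterize resonance under smooth forcing by superpolynomial growth of the resolvent along the frequency lattice. They also exhibit a heat–wave geometry with a dense $G_\delta$ set of resonant periods.

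### 1.3 What is new

We solve the nonlinear moving-boundary problem (1) for all $\gamma,\delta\ge0$, **including $\gamma=\delta=0$**, and we determine exactly which periods must be excluded. To my knowledge, no existence theorem for periodic solutions of (1), weak or strong, was known for $\delta=0$. We assume no decay of the free dynamics. Indeed, our geometries include ones with undamped eigenmodes.

We require more regular forces than [1], so we do not recover its result for rough forces in the fully damped case. Theorem 3(b) shows that additional regularity is unavoidable when $\delta=0$. We do not claim that our derivative counts are optimal.

## 2. Results

### 2.1 Notation and strong solutions

Put $\mathbb T=\mathbb R/T\mathbb Z$, $\nu=2\pi/T$, $\tau_k=\nu k$ and $\langle k\rangle=1+|k|$. Write $a(t)=\sum_ka_ke^{i\tau_kt}$ and $H^s(Y)=H^s(\mathbb T;Y)$. For Hilbert spaces $Y$ we allow any real $s$ and use the norm $(\sum\langle k\rangle^{2s}\|a_k\|_Y^2)^{1/2}$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ denote spatial $L^2$ norms and Hermitian products.

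We also use the Wiener spaces $\mathcal A^j(Y)\subset C^j(\mathbb T;Y)$, with norm
$$\|a\|_{\mathcal A^j(Y)}=\sum_k\langle k\rangle^j\|a_k\|_Y .$$
For Hilbert $Y$ we have $H^s(Y)\subset\mathcal A^j(Y)$ if $s>j+\frac12$. For any Banach $Y$ we have $H^3(Y)\subset\mathcal A^1(Y)$. A bounded product $Y_1\times Y_2\to Y_3$ induces bounded products on the corresponding spaces $\mathcal A^j$, and on $H^m$ for integers $m\ge1$.

Fix $r\in(3,4]$. For $\zeta\in H^1_0(\omega)$, let $E\zeta$ be the harmonic function in $\Omega$ with boundary value $\zeta$. Elliptic regularity, the trace theorem and the inclusion $H^3\cap H^2_0\subset W^{2,r}_0(\omega)$ give
$$
\begin{gathered}
\|E\zeta\|_{H^1}\lesssim\|\zeta\|_{H^1},\qquad \|E\zeta\|_{W^{2,r}}\lesssim\|\zeta\|_{H^3}\quad(\zeta\in H^3\cap H_0^2),\\
\|\zeta\|_{L^4}\lesssim\|E\zeta\|_{H^1}\lesssim\|\varphi\|_{H^1(\Omega)}\quad\text{whenever }\varphi|_{\partial\Omega}=\zeta .
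\end{gathered}\tag{2}
$$

For a scalar function $\theta$ on $\mathbb T\times\Omega$, set
$$X=y+\theta e_3,\qquad J=\det\nabla X=1+\partial_3\theta,\qquad B=J(\nabla X)^{-1}=JI-e_3\otimes\nabla\theta .$$
Suppose $\theta=E\eta$ is small in $W^{2,r}$. Extending $\theta$ to $\mathbb R^3$ with small $C^1$ norm shows that $X(t)$ is a $C^1$ diffeomorphism of $\Omega$ onto $\Omega(t)$. In particular, no contact occurs.

We allow fluid forces of the form
$$f_\eta(t,x)=f(t,X(t)^{-1}x)+\Phi\big(t,x,\eta(t,x_1,x_2)\big).$$
The term $\Phi$ covers Eulerian forces. It also covers smooth forces transported by the map $y\mapsto y+\psi(y_3)\eta e_3$ used in [1].

Put $v=u\circ X$ and $q=\pi\circ X$. We have $\operatorname{div}B^\top=0$, $Be_3=e_3$, and $B^\top e_3=n_\eta$ on $\Gamma$. The chain rule therefore turns (1) into
$$
\begin{aligned}
&Jv_t-\operatorname{div}\Sigma=F,\qquad \Sigma=2\mathbb Dv-qB^\top+G,\\
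&B^\top:\nabla v=R,\\
&P\big[\eta_{tt}+\Delta^2\eta-\gamma\Delta\eta_t-\mathcal N(d+\delta d_t)+\Sigma e_3\cdot e_3-g\big]=0,\\
&d_{tt}-\mathcal L(d+\delta d_t)=h,
\end{aligned}\tag{3}
$$
where, writing $U=(v,q,\eta,d)$,
$$
\begin{aligned}
&\theta=E\eta,\qquad R=0,\\
&G=G(U):=J^{-1}\big(\nabla v\,B+B^\top\nabla v^\top\big)B^\top-2\mathbb Dv,\\
&F=F(U):=\theta_t\partial_3v-\nabla v\,Bv+J\big(f+\Phi(t,X,\eta)\big).
\end{aligned}\tag{4}
$$

Let $\mathcal U$ be the Banach space of real
$$U\in\mathcal A^1(W^{2,r}(\Omega))\times\mathcal A^1(W^{1,r}(\Omega))\times\big(\mathcal A^1(H^4(\omega))\cap\mathcal A^2(H^3(\omega))\big)\times\mathcal A^2(H^2(S))$$
satisfying $\int_\Omega q=0$, $\eta(t)\in W$, $v|_{\partial\Omega}=\eta_te_3$ and $d|_{\partial S}=\eta e_3$.

A **strong solution** is an element of $\mathcal U$ that solves (3)–(4) and for which $X$ is a diffeomorphism. It has the regularity required in [1] for every $p_1$ and every $p_2\le2$. As in [1], adding a suitable function of $t$ to the pressure removes $P$ from the plate equation.

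### 2.2 Non-resonance

Let $L=-\mathcal L$ with domain $D(L)=(H^2\cap H^1_0)(S;\mathbb C^3)$, and put $z_k=1+i\delta\tau_k$. For $K>0$ and $\alpha\ge0$, consider the condition
$$\|w\|\le Kk^\alpha\big(\|(z_kL-\tau_k^2)w\|+\|P\mathcal Nw\|\big)\qquad\text{for all }k\ge1,\ w\in D(L).\tag{N}$$
Call **(D)** the stronger condition obtained by omitting $\|P\mathcal Nw\|$. By conjugation, both extend to negative $k$.

We call $T$ **non-resonant** if (N) holds at $\delta=0$ for some $K,\alpha$, and **resonant** otherwise. A forcing frequency is thus allowed to be an eigenfrequency of the layer, provided the plate feels the corresponding modes.

Put $n=9\alpha+18$ under (N), or $n=\alpha+2$ under (D). For integers $j\ge0$ define
$$|U|_j=\|v\|_{H^j(H^1)}+\|q\|_{H^{j-1}(L^2)}+\|E\eta\|_{H^{j+1}(H^1)}+\|\eta\|_{H^{j-n-1}(H^3)}+\|d\|_{H^{j-n-1}(H^2)} .$$

**Theorem 1 (existence, uniformly in the damping).** *Fix $T,K,\alpha$, a bound $b>0$, and an integer $m>n+\frac72$. There are $\varepsilon,\rho,C>0$ with the following property. Let $\gamma,\delta\in[0,b]$, assume (N) (or (D), with the corresponding $n$), and suppose*
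$$M:=\|f\|_{H^m(L^r)}+\|\Phi\|_{C^m_b(\mathbb T\times\mathbb R^3\times\mathbb R)}+\|g\|_{H^m(L^2)}+\|h\|_{H^{m+n+2}(L^2)}\le\varepsilon .$$
*Then (1) has exactly one strong solution $U^{\gamma,\delta}$ with $\|U^{\gamma,\delta}\|_{\mathcal U}\le\rho$. It satisfies*
$$\|U^{\gamma,\delta}\|_{\mathcal U}+|U^{\gamma,\delta}|_m\le CM .$$
*If moreover $m\ge2n+4$, then for any two such pairs of parameters and the same forces,*
$$|U^{\gamma,\delta}-U^{\gamma',\delta'}|_0\le CM\big(|\gamma-\gamma'|+|\delta-\delta'|\big).\tag{5}$$

**Theorem 2 (the periods).**

(a) *If $\delta>0$, then (D) holds with $\alpha=0$ for every $T$.*

(b) *If (N) or (D) holds at $\delta=0$, it holds for all $\delta\ge0$ with the same constants.*

(c) *Let $\alpha>2$. Outside a set of periods of Hausdorff dimension at most $4/(\alpha+2)$, (D) holds at $\delta=0$ for some $K$. Hence the resonant periods form a set of Hausdorff dimension zero.*

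(d) *If $S$ is invariant under rotations about the $x_3$-axis, the resonant periods contain a dense $G_\delta$ subset of $(0,\infty)$.*

**Theorem 3 (sharpness).** *Let $\delta=0$, and let $\gamma,f,\Phi,g$ be arbitrary.*

(a) *Let $T$ be resonant. For a residual set of $h\in C^\infty(\mathbb T\times\overline S)^3$, no force $ch$ with $c\ne0$ admits a $T$-periodic solution of any size, even in the very weak sense of Section 8.*

(b) *For every $T$ there is a continuous $h$ such that no force $ch$ with $c\neq0$ admits a $T$-periodic solution with $d_{tt}\in L^1(\mathbb T\times S)$.*

Three consequences follow.

1. For $\delta=0$, every smooth force admits a strong $T$-periodic solution at sufficiently small amplitude **if and only if** $T$ is non-resonant.
2. Take $\alpha=9/4$ in (D) and $m=8$. For almost every $T$, problem (1) is solvable for small $f\in H^8(L^r)$, $\Phi\in C_b^8$, $g\in H^8(L^2)$ and $h\in H^{15}(L^2)$. The smallness threshold is independent of $(\gamma,\delta)\in[0,b]^2$.
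3. For non-resonant $T$ and $m\ge2n+4$, we have $|U^{\gamma,\delta}-U^{0,0}|_0=O(\gamma+\delta)$. By interpolation, $(v,\eta,d)$ also converges in $C^2(\mathbb T;H^1\times H^3\times H^2)$.

**Idea of the proof.** Recovering the solid displacement loses time derivatives, and the problem is quasilinear. However, the structure equations are linear with constant coefficients. Over a period, they contribute only nonnegative terms to each time-differentiated energy identity. The fluid dissipation alone then controls the highest time derivatives of the geometry, through $v=\eta_te_3$. Apart from the given force $h$, the estimate that loses derivatives affects only the low-order factors in tame product estimates. An ordinary contraction argument therefore closes.

Time-differentiated energy estimates are familiar from the initial value problem [13]. Trading resolvent growth for time derivatives is the mechanism of [10, 11]. The category arguments in Theorems 2(d) and 3(a) parallel those in [11, 12].

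## 3. Standard tools

Throughout Sections 3–6, implicit constants may depend on the domains and on $\mu,\lambda,r,T,K,\alpha,b,m$. They never depend on $\gamma$, $\delta$, or the truncation index used below.

**Stokes system** [14]. The map
$$(v,q)\mapsto\big(-\operatorname{div}(2\mathbb Dv-qI),\ \operatorname{div}v\big)$$
is an isomorphism from $(W^{2,r}\cap W^{1,r}_0)\times W^{1,r}$ onto $L^r\times W^{1,r}$, where the scalar components on both sides have mean zero. Nečas' inequality $\|q\|\lesssim\|\nabla q\|_{H^{-1}}$ holds for $q$ of mean zero.

**Korn's identity.** Let $\varphi$ be an $H^1$ vector field whose first two components vanish on the boundary. Integration by parts gives
$$2\|\mathbb D\varphi\|^2=\|\nabla\varphi\|^2+\|\operatorname{div}\varphi\|^2.\tag{6}$$
By Poincaré's inequality, $\|v\|_{H^1}\lesssim\|\mathbb Dv\|$ for fields with boundary value $\zeta e_3$, $\zeta\in W$. For fields $d$ with such boundary values, the elastic form $a(d,e)=(\sigma_s(d),\nabla e)$ satisfies
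$$a(d,d)=\mu\|\nabla d\|^2+(\mu+\lambda)\|\operatorname{div}d\|^2\gtrsim\|d\|_{H^1}^2 .$$

**Lamé system.** The operator $L$ is positive and self-adjoint with compact inverse, and $\|w\|_{H^2}\lesssim\|Lw\|$. For $\zeta\in W$, let $Z\zeta$ solve $\mathcal LZ\zeta=0$ with boundary value $\zeta e_3$. Then $\|Z\zeta\|_{H^2}\lesssim\|\zeta\|_{H^2}$. The map $\mathcal N:H^2(S)\to H^{1/2}(\omega)$ is bounded, and Green's formula reads
$$(-\mathcal Ld,e)=a(d,e)+(\mathcal Nd,\zeta)\qquad\text{if }e|_{\partial S}=\zeta e_3.\tag{7}$$
It gives $(Lw,Z\zeta)=(\mathcal Nw,\zeta)$ for $w\in D(L)$. It also gives $(\mathcal NZ\eta,\zeta)=-a(Z\eta,Z\zeta)=(\eta,\mathcal NZ\zeta)$. Hence, for $\eta,\zeta\in W$,
$$\|Z\eta\|\lesssim\|\eta\|,\qquad|(\mathcal NZ\eta,\zeta)|\lesssim\|\eta\|\,\|\zeta\|_{H^2}.\tag{8}$$

**Clamped plate.** The map $\Delta^2:H^{4-j}\cap H^2_0\to H^{-j}$ is an isomorphism for $j=0,2$ [15, Ch. 2], and for $j=1$ by interpolation. Fix a real $\chi\in C_c^\infty(\omega)$ with $\int\chi=1$. Suppose $\eta\in W$ and $\Delta^2\eta=\ell+c$ with $c$ constant. Testing first with $\eta$ and then with $\chi$ gives $|c|\lesssim\|\ell\|_{H^{-2}}$. Thus
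$$\|\eta\|_{H^{4-j}}\lesssim\|\ell\|_{H^{-j}},\qquad j=0,1.\tag{9}$$
Together with the Lax–Milgram lemma on $W$, this shows that $P\Delta^2:H^4\cap W\to PL^2$ is an isomorphism.

**Moser inequalities on $\mathbb T$** [16, Ch. 13, §3]. For integers $j\ge1$,
$$
\begin{aligned}
\|\phi\psi\|_{H^j}&\lesssim\|\phi\|_\infty\|\psi\|_{H^j}+\|\phi\|_{H^j}\|\psi\|_\infty,\\
\|[\partial_t^j,\phi]\psi\|_{L^2}&\lesssim\|\phi_t\|_\infty\|\psi\|_{H^{j-1}}+\|\phi_t\|_{H^{j-1}}\|\psi\|_\infty,\\
\|\Xi(\cdot,\phi)\|_{H^j}&\lesssim\|\Xi\|_{C_b^j}(1+\|\phi\|_{H^j})\qquad(\|\phi\|_\infty\le1).
\end{aligned}\tag{10}
$$
We apply these at each spatial point, then square and integrate. They therefore hold with $H^j(L^2)$ in place of $H^j$, and with space-time suprema.

## 4. The structure at one frequency

**Lemma 4.** *Assume (N) or (D). Let $k\in\mathbb Z$, $\tau=\tau_k$ and $z=z_k$. Suppose $\eta\in H^4\cap W$ and $d\in H^2(S)$ satisfy $d|_{\partial S}=\eta e_3$ and*
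$$P\big[\Delta^2\eta-\tau^2\eta-i\gamma\tau\Delta\eta-z\mathcal Nd-\ell\big]=0,\qquad-\tau^2d-z\mathcal Ld=h .$$
*Then*
$$\|\eta\|_{H^3}+\|d\|_{H^2}\lesssim\langle k\rangle^nQ,\qquad Q:=k^2\|\eta\|+\|\ell\|_{H^{-1}}+\|h\| .$$

*Proof.* Let $k=0$. Testing with $\eta$ and $d$ and using (7) gives
$$\|\Delta\eta\|^2+a(d,d)=(\ell,\eta)+(h,d).$$
Hence $\|\eta\|_{H^2}\lesssim Q$. Lamé regularity then bounds $\|d\|_{H^2}$, and (9) bounds $\|\eta\|_{H^3}$.

Let $k\ne0$, so that $1\le|z|\lesssim|k|$. The function $w=d-Z\eta\in D(L)$ satisfies
$$(zL-\tau^2)w=h+\tau^2Z\eta .$$
By (8), the right side has norm $\lesssim Q$. Therefore (N) gives
$$|z|\,\|w\|_{H^2}\lesssim Q+\tau^2\|w\|\lesssim|k|^{\alpha+2}\big(Q+\|P\mathcal Nw\|\big).\tag{11}$$
Under (D) the last term is absent.

Under (N), we estimate that term from the plate equation. Test it with $\zeta\in H^4_0(\omega)$ of mean zero, move all derivatives onto $\zeta$, and use (8). This gives
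$$|(\mathcal Nw,\zeta)|\lesssim Q\|\zeta\|_{H^4}.$$
Put $c=(\mathcal Nw,\chi)$. For every $\zeta\in H^4_0$ we have $(\mathcal Nw-c,\zeta)=(\mathcal Nw,\zeta-\chi\int\zeta)$. Hence $\|\mathcal Nw-c\|_{H^{-4}}\lesssim Q$. Interpolation between $H^{-4}(\omega)$ and $H^{1/2}(\omega)$ yields, for every $s>0$,
$$\|P\mathcal Nw\|\le\|\mathcal Nw-c\|\lesssim Q^{1/9}\|w\|_{H^2}^{8/9}\le s\|w\|_{H^2}+s^{-8}Q .$$
Choose $s$ to be a small multiple of $|k|^{-\alpha-2}$ and absorb the first term in (11). In both cases we obtain
$$|z|\,\|w\|_{H^2}\lesssim|k|^nQ .$$

Now (9) gives $\|\eta\|_{H^3}\lesssim|k|^nQ+|k|\,\|\eta\|_{H^2}$. For every $s>0$,
$$|k|\,\|\eta\|_{H^2}\le s\|\eta\|_{H^3}+C_s|k|^3\|\eta\|\le s\|\eta\|_{H^3}+C_s|k|Q .$$
Since $n\ge2$, this proves the bound for $\eta$. The bound for $d=w+Z\eta$ follows. ∎

## 5. The linear problem in a prescribed geometry

In this section $\theta$ and the data $F,G,R,g,h$ in (3) are given and real, and (N) or (D) holds.

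Let $\Pi$ be either the identity or the Fourier projection $\Pi_N$ onto $|k|\le N$. It is a contraction on all Wiener spaces and all Hilbert-valued spaces $H^s$. Denote by $(3)_\Pi$ the system (3) with the three products $Jv_t$, $qB^\top$ and $B^\top:\nabla v$ replaced by their images under $\Pi$.

Let $H^{1*}$ be the dual of $H^1(\Omega)^3$. It contains $L^{6/5}$ continuously.

**Lemma 5.** *Let $\Theta=\|\theta\|_{\mathcal A^2(W^{2,r})}$ be sufficiently small. Suppose $U=\Pi U\in\mathcal U$ solves $(3)_\Pi$, with $F\in C(\mathbb T;L^r)$ and $G\in C(\mathbb T;W^{1,r})$. Then*
$$|U|_0\lesssim\mathcal D:=\|F\|_{L^2(H^{1*})}+\|G\|_{L^2(L^2)}+\|R\|_{H^1(L^2)}+\|g\|_{L^2(L^2)}+\|h\|_{H^{n+2}(L^2)} .$$

*Proof.* Put $V=\|v\|_{L^2(H^1)}$.

*Step 1: the velocity controls the other unknowns.* Multiplication by a function $\phi$ has norm $\lesssim\|\phi\|_\infty+\|\phi_t\|_\infty$ on $H^1(L^2)$, and by duality on $H^{-1}(L^2)$. Hence
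$$\|Jv_t\|_{H^{-1}(L^2)}\lesssim V,\qquad\|q(B-I)^\top\|_{H^{-1}(L^2)}\lesssim\Theta\|q\|_{H^{-1}(L^2)} .$$
The momentum equation reads
$$\nabla q=\operatorname{div}\big(2\mathbb Dv-\Pi(q(B-I)^\top)+G\big)+F-\Pi(Jv_t).$$
Apply Nečas' inequality to each Fourier coefficient and absorb the term containing $\Theta$. This gives
$$\|q\|_{H^{-1}(L^2)}+\|\Sigma\|_{H^{-1}(L^2)}+\|\operatorname{div}\Sigma\|_{H^{-1}(H^{1*})}\lesssim V+\mathcal D .$$

For $\zeta\in H^1_0(\omega)$ and $\varphi=(E\zeta)e_3$, we have
$$(\Sigma e_3\cdot e_3,\zeta)=(\Sigma,\nabla\varphi)+(\operatorname{div}\Sigma,\varphi).$$
So the load $\ell=g-\Sigma e_3\cdot e_3$ satisfies $\|\ell\|_{H^{-1}(H^{-1}(\omega))}\lesssim V+\mathcal D$.

For $k\ne0$, the boundary condition $v_k=i\tau_k\eta_ke_3$ and (2) give $|k|\,\|E\eta_k\|_{H^1}\lesssim\|v_k\|_{H^1}$. For $k=0$, Lemma 4 gives $\|E\eta_0\|_{H^1}\lesssim\|\ell_0\|_{H^{-1}}+\|h_0\|$. Thus
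$$\|\eta\|_{H^1(L^2)}\lesssim\|E\eta\|_{H^1(H^1)}\lesssim V+\mathcal D .$$
Finally, multiply the estimate of Lemma 4 by $\langle k\rangle^{-n-1}$ and take the $\ell^2$ norm in $k$. Altogether,
$$|U|_0\lesssim V+\mathcal D.\tag{12}$$

*Step 2: the energy identity.* Test the momentum, plate and layer equations with $v$, $\eta_t$ and $d_t$, integrate over $\mathbb T$, and add. The projection $\Pi$ drops out because $U=\Pi U$, and $P$ drops out because $\int_\omega\eta_t=0$. The interface terms cancel by (7). The inertial and elastic terms of the structure integrate to zero by periodicity. We obtain
$$
\begin{aligned}
&\int_{\mathbb T}\big(2\|\mathbb Dv\|^2+\gamma\|\nabla\eta_t\|^2+\delta\,a(d_t,d_t)\big)\\
&\quad=\int_{\mathbb T}\Big(\tfrac12(J_tv,v)+(q,R)-(G,\nabla v)+(F,v)+(g,\eta_t)+(h,d_t)\Big).
\end{aligned}
$$
The left side is $\gtrsim V^2$ by (6). On the right, pair $q\in H^{-1}(L^2)$ with $R\in H^1(L^2)$, and $d_t\in H^{-n-2}(L^2)$ with $h\in H^{n+2}(L^2)$. Using (12), we get
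$$V^2\lesssim\Theta V^2+\mathcal D|U|_0\lesssim\Theta V^2+\mathcal D(V+\mathcal D).$$
For small $\Theta$ this gives $V\lesssim\mathcal D$, and (12) finishes the proof. ∎

Let $\mathcal Z$ consist of those $U\in\mathcal U$ for which
$$\|U\|_{\mathcal Z}:=\|U\|_{\mathcal U}+|U|_m<\infty .$$
We use the following **compactness property**. A bounded sequence in $\mathcal Z$ has a subsequence along which every Fourier coefficient converges weakly in $W^{2,r}\times W^{1,r}\times H^4\times H^2$. The limit lies in $\mathcal Z$ and obeys the same bound. This follows from reflexivity, a diagonal argument and Fatou's lemma, since the constraints defining $\mathcal U$ are closed linear conditions on the coefficients.

**Proposition 6.** *Let $\Theta=\|\theta\|_{\mathcal A^2(W^{2,r})}+\|\theta\|_{H^{m+1}(H^1)}$ be sufficiently small. Let $R=0$, and suppose*
$$\mathcal D_m:=\|F\|_{H^m(H^{1*})\cap\mathcal A^1(L^r)}+\|G\|_{H^m(L^2)\cap\mathcal A^1(W^{1,r})}+\|g\|_{H^m(L^2)}+\|h\|_{H^{m+n+2}(L^2)}<\infty .$$
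*Then (3) has a unique solution $U\in\mathcal U$, and $\|U\|_{\mathcal Z}\lesssim\mathcal D_m$.*

*Proof.* Uniqueness follows from Lemma 5. For existence, we first solve $(3)_\Pi$ with $\Pi=\Pi_N$ and data $\Pi F,\Pi G,\Pi g,\Pi h$.

*Step 1: the truncated problem.* Move the data to the right side. The remaining operator maps $\Pi\mathcal U$ into the space $\mathcal Y_N$ of real trigonometric polynomials of degree at most $N$ with values in
$$L^r(\Omega)\times\Big\{R\in W^{1,r}(\Omega):\int_\Omega R=0\Big\}\times PL^2(\omega)\times L^2(S).$$
The second component has mean zero because $Be_3=e_3$, so that
$$\int_\Omega B^\top:\nabla v=\int_\Omega\operatorname{div}(Bv)=\int_\omega\eta_t=0 .$$

The principal part
$$U\mapsto\Big(-\operatorname{div}\big(2\mathbb Dv-\Pi(qB^\top)\big),\ \Pi(B^\top:\nabla v),\ P\Delta^2\eta,\ -\mathcal L(d+\delta d_t)\Big)$$
is an isomorphism onto $\mathcal Y_N$. Indeed, its third component determines $\eta$. Its fourth then determines $d$, since $z_k\ne0$. After subtracting $(E\eta_t)e_3$ from $v$, the first two components form an $O(\Theta)$ perturbation of the Stokes isomorphism in the $\mathcal A^1$ norms. This holds uniformly in $N$, because $W^{1,r}$ is an algebra and $\Pi$ is a contraction. A Neumann series therefore determines $(v,q)$.

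The remaining terms of the momentum, plate and layer equations are bounded maps into $W^{1,r}(\Omega)$, $H^{1/2}(\omega)$ and $H^2(S)$, respectively. For fixed $N$ they are therefore compact into $\mathcal Y_N$. The full operator is thus Fredholm of index zero. It is injective by Lemma 5, hence bijective. Let $U$ denote the truncated solution.

*Step 2: spatial regularity.* Since $m-n-1>\frac52$ and $m\ge6$, the embeddings of Section 2.1 and (2) give
$$\|\eta\|_{\mathcal A^2(H^3)}+\|d\|_{\mathcal A^2(H^2)}+\|\eta\|_{\mathcal A^3(L^2)}+\|v\|_{\mathcal A^2(L^r)}\lesssim|U|_m .$$
Put $Y=\|v\|_{\mathcal A^1(W^{2,r})}+\|q\|_{\mathcal A^1(W^{1,r})}$. Apply the Stokes estimate to each Fourier coefficient of $(v-(E\eta_t)e_3,q)$, and sum with weight $\langle k\rangle$. This gives
$$Y\lesssim\|v\|_{\mathcal A^2(L^r)}+\|\eta\|_{\mathcal A^2(H^3)}+\Theta Y+\mathcal D_m .$$
Similarly, (9) with $j=0$ gives
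$$\|\eta\|_{\mathcal A^1(H^4)}\lesssim\|\eta\|_{\mathcal A^3(L^2)}+\|\eta\|_{\mathcal A^2(H^2)}+\|d\|_{\mathcal A^2(H^2)}+Y+\mathcal D_m .$$
For small $\Theta$ we conclude that
$$\|U\|_{\mathcal U}\lesssim|U|_m+\mathcal D_m.\tag{13}$$

*Step 3: time regularity.* The trigonometric polynomial $\partial_t^mU$ solves $(3)_\Pi$ with data $\Pi\partial_t^mg$, $\Pi\partial_t^mh$ and
$$
\begin{aligned}
F^\sharp&=\Pi\big(\partial_t^mF-[\partial_t^m,J]v_t\big),\\
G^\sharp&=\Pi\big(\partial_t^mG-[\partial_t^m,B^\top]q\big),\\
R^\sharp&=-\Pi\big([\partial_t^m,B^\top]:\nabla v\big).
\end{aligned}
$$
Only finitely many Fourier coefficients of $\theta$ enter these expressions. They therefore have the spatial regularity required in Lemma 5.

The functions $J_t$ and $B_t$ are $O(\Theta)$ both in $L^\infty$ and in $H^m(L^2)$. By (10),
$$
\begin{aligned}
\|[\partial_t^m,J]v_t\|_{L^2(L^2)}&\lesssim\Theta\big(\|v\|_{H^m(L^2)}+\|v_t\|_\infty\big),\\
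\|[\partial_t^m,B^\top]q\|_{L^2(L^2)}&\lesssim\Theta\big(\|q\|_{H^{m-1}(L^2)}+\|q\|_\infty\big),\\
\|[\partial_t^m,B^\top]:\nabla v\|_{H^1(L^2)}&\lesssim\Theta\big(\|\nabla v\|_{H^m(L^2)}+\|\nabla v\|_\infty\big).
\end{aligned}
$$
The last line uses the identity $\partial_t([\partial_t^m,\phi]\psi)=[\partial_t^{m+1},\phi]\psi-\phi_t\partial_t^m\psi$.

Each right side is $\lesssim\Theta\|U\|_{\mathcal Z}$. Applying Lemma 5 to $U$ and to $\partial_t^mU$ gives
$$|U|_m\lesssim|U|_0+|\partial_t^mU|_0\lesssim\mathcal D_m+\Theta\|U\|_{\mathcal Z}.$$
Together with (13), this yields $\|U\|_{\mathcal Z}\lesssim\mathcal D_m$ for small $\Theta$, uniformly in $N$.

*Step 4: the limit $N\to\infty$.* Apply the compactness property to the truncated solutions $U^N$. Each Fourier coefficient of each equation passes to the limit. For example, $(q^NB^\top)_k=\sum_lq^N_{k-l}B_l^\top$ converges weakly in $W^{1,r}$ by dominated convergence, since $\sum_l\|B_l\|_{W^{1,r}}<\infty$. The other two products are treated in the same way. The limit solves (3) and obeys the stated bound. ∎

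## 6. Proof of Theorem 1

Let $\mathcal B=\{U\in\mathcal Z:\|U\|_{\mathcal Z}\le\rho\}$, with $\rho$ small. By the compactness property, $\mathcal B$ is complete for the metric induced by $|\cdot|_0$.

**Bounds on the nonlinear terms.** Let $U\in\mathcal B$ and $\theta=E\eta$. By (2),
$$\|\theta\|_{\mathcal A^2(W^{2,r})}+\|\theta\|_{H^{m+1}(H^1)}\lesssim\|U\|_{\mathcal Z}.\tag{14}$$
By (10), the space $\mathbb A=H^m(L^2)\cap\mathcal A^1(W^{1,r})$ is a unital Banach algebra, up to an equivalent norm. The components of $v$, $\nabla v$, $\theta_t$ and $\nabla\theta$ have norm $\lesssim\|U\|_{\mathcal Z}$ in $\mathbb A$. So does $J^{-1}-1$, by a Neumann series. Consequently,
$$\|G(U)\|_{\mathbb A}+\|\theta_t\partial_3v-\nabla v\,Bv\|_{\mathbb A}\lesssim\|U\|_{\mathcal Z}^2 .$$

The products $L^2\times L^3\to L^{6/5}$ and $W^{1,r}\times L^r\to L^r$ give
$$\|Jf\|_{H^m(H^{1*})\cap\mathcal A^1(L^r)}\lesssim M .$$

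Put $\phi=\Phi(t,X,\eta)$. By (10), both $\phi$ and $J\phi$ are $O(M)$ in $H^m(L^2)\cap L^\infty$. The functions $\theta$ and $\eta$ have two bounded time derivatives, so
$$\sum_{j\le3}|\partial_t^j\phi|\lesssim M\big(1+|\partial_t^3\theta|+|\partial_t^3\eta|\big).$$
By (2) and $r\le4$, it follows that $\phi$ is $O(M)$ in $H^3(L^r)\subset\mathcal A^1(L^r)$. Hence $J\phi$ is also $O(M)$ in $\mathcal A^1(L^r)$.

Thus the data $(F(U),G(U),g,h)$ satisfy $\mathcal D_m\lesssim\|U\|_{\mathcal Z}^2+M$.

For $\bar U\in\mathcal B$, let $\Psi(\bar U)$ be the solution of (3) with $\theta=E\bar\eta$, $F=F(\bar U)$, $G=G(\bar U)$ and $R=0$. By (14) and Proposition 6, it is well defined and
$$\|\Psi(\bar U)\|_{\mathcal Z}\le C_1\big(\|\bar U\|_{\mathcal Z}^2+M\big).\tag{15}$$
So $\Psi$ maps $\mathcal B$ into itself if $C_1\rho\le\frac12$ and $C_1\varepsilon\le\rho/2$.

**Differences.** For $i=1,2$, let $\bar U^{(i)}$ and $U^{(i)}$ have norm at most $\rho$ in $\mathcal U$. No bound in $\mathcal Z$ is needed here. Suppose $U^{(i)}$ solves (3) with the geometry and data built from $\bar U^{(i)}$ as above. Write $\hat a=a^{(1)}-a^{(2)}$ for differences, and put $\beta=|\bar U^{(1)}-\bar U^{(2)}|_0$.

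Then $\hat U$ solves (3) in the geometry $\theta^{(1)}$, with $g=h=0$ and fluid data
$$F^*=\hat F-\hat Jv_t^{(2)},\qquad G^*=\hat G-q^{(2)}\hat B^\top,\qquad R^*=-\hat B^\top:\nabla v^{(2)} .$$
We have $\|\hat\theta\|_{H^1(H^1)}\le\beta$. The functions $v_t^{(2)}$, $q^{(2)}$, $\nabla v^{(2)}$ and $\nabla v_t^{(2)}$ are $O(\rho)$ in $L^\infty$. Hence
$$\|\hat Jv_t^{(2)}\|_{L^2(L^2)}+\|q^{(2)}\hat B\|_{L^2(L^2)}+\|R^*\|_{H^1(L^2)}\lesssim\rho\beta .$$

Put $w=\bar v^{(1)}-\bar v^{(2)}$. The mean value theorem gives, pointwise,
$$|\hat G|+|\hat F-\hat Jf|\lesssim(\rho+M)\big(|w|+|\nabla w|+|\hat\theta|+|\hat\theta_t|+|\nabla\hat\theta|+|\bar\eta^{(1)}-\bar\eta^{(2)}|\big).$$
Also $\|\hat Jf\|_{L^2(L^{6/5})}\lesssim M\beta$. Lemma 5 now yields
$$|\hat U|_0\le C_2(\rho+M)\beta.\tag{16}$$

Choose $\rho$, and then $\varepsilon$, so that in addition $C_2(\rho+\varepsilon)\le\frac12$. Then $\Psi$ is a contraction on $\mathcal B$. Its fixed point is a strong solution, and (15) gives $\|U\|_{\mathcal Z}\le2C_1M$. Applying (16) with $\bar U^{(i)}=U^{(i)}$ proves uniqueness in the whole ball $\|U\|_{\mathcal U}\le\rho$.

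**Dependence on the damping.** Let $U^{(1)}=U^{\gamma,\delta}$ and $U^{(2)}=U^{\gamma',\delta'}$. Their difference solves the system above with parameters $(\gamma,\delta)$ and the additional data
$$g^*=(\gamma-\gamma')\Delta\eta_t^{(2)}+(\delta-\delta')\mathcal Nd_t^{(2)},\qquad h^*=(\delta-\delta')\mathcal Ld_t^{(2)} .$$
If $m\ge2n+4$, then $\|d^{(2)}\|_{H^{n+3}(H^2)}\le|U^{(2)}|_m\lesssim M$. Therefore
$$\|g^*\|_{L^2(L^2)}+\|h^*\|_{H^{n+2}(L^2)}\lesssim M\big(|\gamma-\gamma'|+|\delta-\delta'|\big).$$
Lemma 5 gives $|\hat U|_0\le\frac12|\hat U|_0+CM(|\gamma-\gamma'|+|\delta-\delta'|)$, which proves (5). ∎

## 7. Proof of Theorem 2

Let $0<\kappa_1\le\kappa_2\le\dots$ be the eigenvalues of $L$. Since $(Lw,w)\ge\mu\|\nabla w\|^2$, min–max comparison with the Dirichlet Laplacian on a cube containing $S$ gives $\kappa_j\gtrsim j^{2/3}$.

**(a), (b).** Taking imaginary and real parts gives
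$$|z_k\kappa_j-\tau_k^2|\ge\delta\nu\kappa_1,\qquad|z_k\kappa_j-\tau_k^2|\ge|\kappa_j-\tau_k^2| .$$
Both statements follow by expanding $w$ in eigenfunctions.

**(c).** We use the classical covering argument from Diophantine approximation. Restrict $\nu$ to a compact interval $[\nu_0,\nu_1]\subset(0,\infty)$. The set
$$I_{k,j}=\{\nu\in[\nu_0,\nu_1]:|k^2\nu^2-\kappa_j|<k^{-\alpha}\}$$
has diameter at most $\nu_0^{-1}k^{-\alpha-2}$. For each $k$, it is nonempty for only $O(k^3)$ indices $j$. Thus
$$\sum_{k,j}(\operatorname{diam}I_{k,j})^s<\infty\qquad\text{for }s>\frac4{\alpha+2}.$$
The set of $\nu$ lying in infinitely many $I_{k,j}$ therefore has Hausdorff dimension at most $4/(\alpha+2)$.

Remove this set and the countable set $\{\sqrt{\kappa_j}/k\}$. Every remaining $\nu$ satisfies $\inf_{k,j}k^\alpha|k^2\nu^2-\kappa_j|>0$, which is (D) at $\delta=0$. The map $\nu\mapsto2\pi/\nu$ is locally bi-Lipschitz, so the dimension bound transfers to periods. Letting $\alpha\to\infty$ gives the last assertion.

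**(d).** A rotationally symmetric $S$ is invariant under every orthogonal matrix $O$ with $Oe_3=e_3$. The operator $L$ commutes with the maps $w\mapsto(\det O)O^\top w(O\,\cdot)$. Their common fixed space contains all azimuthal fields $\phi(x_1^2+x_2^2,x_3)(-x_2,x_1,0)$, so it is infinite-dimensional. It therefore contains eigenfunctions of $L$ with eigenvalues $\tilde\kappa_j\to\infty$.

The third component of such an eigenfunction $w$ is rotation invariant and odd under reflections in planes containing the axis. Hence $w_3=0$. Since $w=0$ on $\Gamma$, we get $\mathcal Nw=(2\mu+\lambda)\partial_3w_3=0$.

The open set
$$\mathcal O_l=\bigcup_{k\ge l}\bigcup_j\{\nu>0:|k^2\nu^2-\tilde\kappa_j|<k^{-l}\}$$
is dense, because it contains all the numbers $\sqrt{\tilde\kappa_j}/k$ with $k\ge l$. Let $\nu\in\bigcap_l\mathcal O_l$. If (N) held at $\delta=0$, then for every $l$ there would be some $k\ge l$ with $1\le Kk^{\alpha-l}$. This is impossible for large $l$. Baire's theorem completes the proof. ∎

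## 8. Proof of Theorem 3

Let $\delta=0$. Testing the layer equation with $we^{i\tau_kt}$ and using (7) gives
$$(h_k,w)=\big(d_k,(L-\tau_k^2)w\big)-(\eta_k,P\mathcal Nw)\qquad(k\in\mathbb Z,\ w\in D(L)).\tag{17}$$
The projection $P$ may be inserted because $\eta$ has mean zero.

Call any pair $(\eta,d)\in L^1(\mathbb T;L^2(\omega)\times L^2(S))$ satisfying (17) a **very weak solution**. Every strong solution, in our sense or in that of [1], gives such a pair. So does every finite-energy weak solution. We use only (17), so the fluid and the other forces play no role.

**(a).** Since $T$ is resonant, for each $j\ge1$ there are $k_j\ge1$ and $w_j\in D(L)$ with
$$\|w_j\|=1,\qquad\|(L-\tau_{k_j}^2)w_j\|+\|P\mathcal Nw_j\|\le j^{-1}k_j^{-j}.$$
On the Fréchet space $C^\infty(\mathbb T\times\overline S)^3$, define the continuous linear maps
$$\Lambda_j(h)=jk_j^j\,(h_{k_j},w_j).$$
The Fourier coefficients of an $L^1$ function are bounded. Hence, if some nonzero multiple of $h$ admits a very weak solution, (17) gives $\sup_j|\Lambda_j(h)|<\infty$.

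Suppose this holds for a nonmeagre set of $h$. The Banach–Steinhaus theorem then gives $C$ and $s$ such that $|\Lambda_j(h)|\le C\|h\|_{C^s}$ for all $j$ and $h$.

We have $\mu\|\nabla w_j\|^2\le(Lw_j,w_j)\le\tau_{k_j}^2+1$. Extend $w_j$ by zero and mollify it at scale $c_0/k_j$, where $c_0$ is small and independent of $j$. The resulting function $\psi_j$ satisfies $\|\psi_j-w_j\|\le\frac12$. The force $h=2\operatorname{Re}(\psi_je^{i\tau_{k_j}t})$ has $\|h\|_{C^s}\lesssim k_j^{s+3/2}$. Therefore
$$\tfrac12\,jk_j^j\le|\Lambda_j(h)|\lesssim k_j^{s+3/2},$$
which is false for large $j$.

**(b).** Fix $\phi\in C_c^\infty(S)$ with $\|\phi\|=1$, and put
$$w_k=\phi(x)\,e^{i\tau_kx_1/\sqrt\mu}\,e_2 .$$
Without the cutoff $\phi$, this is a shear wave solving $-\mathcal Lw=\tau_k^2w$. Hence $\|(L-\tau_k^2)w_k\|_{L^\infty}\lesssim k$, and $\mathcal Nw_k=0$.

The force
$$h=2\operatorname{Re}\sum_{k\in\{2,4,8,\dots\}}k^{-1/2}w_ke^{i\tau_kt}$$
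is continuous. If $ch$ admits a very weak solution, then (17) gives $|c|k^{-1/2}\lesssim k\|d_k\|_{L^1}$ for these $k$. Thus
$$\tau_k^2\|d_k\|_{L^1}\gtrsim|c|\,k^{1/2}\to\infty ,$$
and $d_{tt}\notin L^1(\mathbb T\times S)$. ∎
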